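\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\hC}{\hat{\mathcal C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{Growth and collapse of subregion complexity in holographic thermalization with dS and flat boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study holographic subregion complexity in Vaidya spacetime analytically, maximizing the volume over all spacelike hypersurfaces bounded by the HRT surface. For a thin shell in three bulk dimensions, with either dS or flat boundary, we prove matching upper and lower bounds. They give the complexity density in closed form throughout the evolution, with an error bounded uniformly in the time and the subregion size. After a scrambling delay the density rises along a parabola. It peaks near the light-crossing time and then collapses as a function of the logarithm of the remaining time. At intermediate times a large subregion grows at the full late-time rate of the final black hole, in contrast to earlier results based on a translation-invariant ansatz. In four or more bulk dimensions with dS boundary, we prove that the density stays bounded above, uniformly in time, as the subregion approaches the cosmological horizon. The expected everlasting linear growth is therefore absent there. We also obtain the whole evolution to first order in the mass in every dimension.
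\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Mal} relates quantities of quantum information theory to bulk geometry. Entanglement entropy is given by the area of the Hubeny-Rangamani-Takayanagi (HRT) surface \cite{RT,HRT}. Complexity is conjectured to be given by the volume of a maximal slice (CV) \cite{SS} or by the action of the Wheeler-DeWitt patch (CA) \cite{CA}.

The CV conjecture was extended to a boundary subregion $\cA$ in Refs.~\cite{Ali,CMR}. The holographic subregion complexity (HSC) is
\begin{equation}\label{CV}
\mathcal C=\frac{V}{8\pi G_NL},\qquad V=\sup_{\partial\Gamma=\cA\cup\gamma}\Vol(\Gamma),
\end{equation}
where $\gamma$ is the HRT surface of $\cA$, $\Gamma$ is spacelike and $L$ is the AdS radius.

A standard test of these proposals is thermalization after a quench, modelled by a Vaidya geometry \cite{Bal}. The complexity of the whole boundary was obtained in Ref.~\cite{CMM}. The HSC was first computed in Ref.~\cite{Chen}, with $\Gamma$ taken to be the hypersurface swept out by dragging $\gamma$ parallel to the boundary. Using the same ansatz, Ref.~\cite{Ling} found that in AdS$_3$ the intermediate growth rate of the density tends to zero for large intervals. Auzzi et al.\ \cite{Auzzi} showed that the dragged hypersurface is not extremal, so that it only gives a lower bound. They solved the extremality equation in AdS$_3$ numerically for interval lengths $l\le 6/r_h$, with $r_h$ the horizon radius, and left large $l$ as an open problem. The same boundary value problem has recently reappeared in Ref.~\cite{EWP}. For boundary states and thermofield double states, where the HRT surface jumps, linear growth followed by a sudden drop is discussed in Refs.~\cite{HS,Fan}.

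Field theories on de Sitter (dS) spacetime can be treated in a similar way \cite{MRV,FKP}. Zhang \cite{Zhang} computed the HSC of a ball of radius $\tilde R$, in units of the Hubble radius, numerically and with the dragged hypersurface. That work reports four stages of evolution, an initial slope of about $0.4M$ for mass parameter $M$, and a saturation time fitted by $\tanh^{-1}\tilde R$. It also suggests that the linear stage lasts forever as $\tilde R\to1$.

What does the true maximal volume do for large subregions, and which of these features survive? Let $d$ be the boundary dimension, $X=\tanh^{-1}\tilde R$, and $\hC$ the vacuum-subtracted density of $V$. Our main result, for $d=2$ and a thin shell, is
\begin{equation}\label{main}
\boxed{\;\hC=\frac{b^2}{4X}\,(t-\sigma)_+\,(2X-t-\sigma)+O(b),\qquad
\sigma=\frac1b\ln\frac{b^2}{b^2-a^2}+\frac1{2b}\ln_+\frac1{b(X-t)}\;}
\end{equation}
for $0<t<X$ and $bX\ge1$. Here $f_+=\max(f,0)$, and $a<b$ are the horizon radii before and after the quench. The dS case is $a=1$, $b^2=1+M$. The flat case of Ref.~\cite{Auzzi} is $a=0$, $b=r_h$, $X=l/2$. The error is at most a universal constant times $b$, whereas the peak is of order $b^2X$. For $d\ge3$ with dS boundary we prove instead that $\hC$ has an upper bound independent of $t$ and of large $X$.

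Section 2 presents the geometry. Section 3 describes the HRT surface, sets up bounds on the volume and derives the results. Section 4 contains a summary and discussion.

\section{Gravity solutions}

\subsection{Vaidya-like solution with dS boundary}

We work in $(d+1)$-dimensional Einstein gravity with $L=1$. Write the radial coordinate of the static patch as $\tilde r=\tanh\chi$. The solution used in Refs.~\cite{FKP,Zhang} is then
\begin{equation}\label{metric}
ds^2=\frac{1}{z^2}\left(-h\,dv^2-2\,dv\,dz+d\chi^2+\sinh^2\!\chi\,d\Omega_{d-2}^2\right),\qquad h=1-z^2-m(v)z^d,
\end{equation}
sourced by null dust with $8\pi G_NT_{vv}=\frac{d-1}{2}z^{d-1}\,dm/dv$. The mass function is nondecreasing, with $0\le m\le M$. We often use
\begin{equation}
\rho=1/z,\qquad F=\rho^2h,\qquad n=d-2 .
\end{equation}
We write $F_M$ for $F$ at $m=M$. Its positive root $b>1$ is the final horizon radius.

\subsection{Thin shell in three dimensions}

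For $d=2$ we replace $\chi$ by $x\in\mathbb R$ and consider the family
\begin{equation}\label{thin}
h=1-a^2z^2\quad(v<0),\qquad h=1-b^2z^2\quad(v>0),\qquad 0\le a<b .
\end{equation}
It contains the dS quench and the flat quench from any initial temperature. Rescaling $(v,z,x)$ by $b$ preserves volumes. In all $d=2$ derivations we therefore set $b=1$ and define
\begin{equation}
\eta=1-a^2,\qquad\text{so that}\qquad e^{-\sigma}=\eta\min\big(1,\sqrt{X-t}\,\big).
\end{equation}
In these derivations $K$ denotes a universal constant that may change from line to line. The symbols $O$, $\lesssim$ and $\asymp$ also involve only universal constants.

\section{Holographic entanglement entropy and subregion complexity}

The subregion $\cA$ is the ball $\chi\le X$ at boundary time $t$. We put
\begin{equation}
w=t-v,\qquad \cV(\chi)=\Omega_{d-2}\int_0^\chi\sinh^n\! u\,du,\qquad \hC=\frac{V-V_{AdS}}{\cV(X)} .
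\end{equation}
This is the normalisation of Ref.~\cite{Zhang}. For $d=2$ we have $\cV(X)=2X$, and $y=X-|x|$ denotes the distance to the nearest endpoint.

\subsection{The HRT surface}

Let a dot denote the derivative with respect to proper length along the profile of a rotationally symmetric surface. Define $R=\rho\sinh\chi$, $j=\rho\dot\chi$ and $E=\dot\rho-F\dot v$. The area functional $\int R^n(-F\dot v^2+2\dot v\dot\rho+\rho^2\dot\chi^2)^{1/2}$ gives
\begin{gather}
(R^n\rho j)^{\displaystyle\cdot}=nR^n\coth\chi,\qquad
(R^nE)^{\displaystyle\cdot}=\tfrac12\frac{dm}{dv}\,\dot v^2\sinh^n\!\chi,\label{eom1}\\
(R^n\dot v)^{\displaystyle\cdot}=R^n\Big(\frac{n+j^2}{\rho}-\tfrac12\dot v^2\,\partial_\rho F\Big).\label{eom2}
\end{gather}
The normalisation of the tangent vector implies
\begin{equation}\label{norm}
\dot v\,(2\dot\rho-F\dot v)=1-j^2,\qquad \dot\rho^2=E^2+F(1-j^2).
\end{equation}

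For the rest of this subsection take $d=2$ and $t>0$. The geodesics of (\ref{thin}) are known \cite{Bal,HRTo,AA}. We rederive them in a form suited to our estimates.

The momentum $J=\rho^2\dot x$ is a nonzero constant, so $x$ can serve as the parameter. With a prime for $d/dx$, Eqs.~(\ref{eom2}) and (\ref{norm}) become
\begin{equation}
zv''=1-v'^2-2v'z',\qquad z^2(1-hv'^2-2v'z')=J^{-2}.
\end{equation}
Every critical point of $v$ is thus a strict minimum, and the geodesic crosses the shell twice or not at all. At a crossing $v'$ is continuous, while $z'$ jumps by $\frac\eta2z^2v'$ on entering $v>0$.

In a region with $h=1-c^2z^2$, the functions $e^{\pm cx}/cz$ and $(1\pm cz)e^{\pm cv}/cz$ are embedding coordinates of the AdS$_3$ hyperboloid, whose geodesics are plane sections. Hence $(1\pm cz)e^{\pm cv}$ are linear combinations of $e^{\pm cx}$. Equivalently,
\begin{equation}
\Phi=\frac{\cosh cv-1+cz\sinh cv}{c^2},\qquad \Psi=\frac{\sinh cv}{c}+z\cosh cv
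\end{equation}
satisfy $\Phi''=c^2\Phi+1$ and $\Psi''=c^2\Psi$, with $c=0$ understood as a limit. On the shell, $\Phi=0$, $\Phi'=zv'$, $\Psi=z$ and $\Psi'=v'+z'$.

Without a crossing the solution is the static geodesic. Its tip is at $v=t-X$, so it exists exactly when $t\ge X$.

Suppose there are two crossings, a distance $2x_c$ apart. The equation for $\Phi$ gives $|\Phi'|=\tau\equiv\tanh(ax_c)/a$ at both. The two outer arcs then have the same width $D=X-x_c$, and the crossings are at $\pm x_c$. The function $\Psi$ obeys $\Psi''=[c^2+\frac\eta2\tau\,\delta(|x|-x_c)]\Psi$ with equal boundary values. The potential is nonnegative, so $\Psi$ is unique and even. If $z_c$ is the crossing depth, the boundary conditions read
\begin{equation}\label{bc}
\cosh t=\cosh D+\tau\sinh D,\qquad
\sinh t=z_c\Big(\cosh D+\frac{1+a^2}{2}\,\tau\sinh D\Big).
\end{equation}
It follows that
\begin{equation}\label{mono}
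-\frac{dt}{dx_c}=\frac{\tau(\cosh D+a^2\tau\sinh D)}{\sinh t}>0,\qquad \tanh t\le z_c<\frac{2}{1+a^2}.
\end{equation}
There is thus one crossing solution for $0<t<X$ and none for $t\ge X$. Since $az_c<1$, its inner part is a constant-time geodesic outside the initial horizon, with $E=0$.

On the outer arcs define
\begin{equation}
p=(1+z)e^{-w},\qquad q=(1-z)e^{w},\qquad k=\tfrac12(p-q)=z\cosh w-\sinh w .
\end{equation}
All three satisfy $f''=f$. The initial data at the shell show that $p$ increases outwards, and that $q$ does so wherever it is positive. Both equal $1$ at the boundary, so $z^2=1-pq$ is indeed positive along the arc. The jump condition and Eq.~(\ref{bc}) give
\begin{equation}\label{k}
k=\alpha\sinh y,\qquad E=J\alpha\quad(x>x_c),\qquad \alpha\equiv\tfrac12\eta z_c\tau .
\end{equation}
Also $p\sinh D=\sinh(D-y)+(1+z_c)e^{-t}\sinh y$. Since $z_c<2$,
\begin{equation}\label{p}
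\big(1-e^{-2(D-y)}\big)e^{-y}\le p<e^{-y}+3e^{-t},\qquad p\le1 .
\end{equation}

We shall need four estimates, valid for $1\le t<X$:
\begin{equation}\label{est}
\begin{gathered}
\min(\alpha,1)\asymp e^{-\sigma},\qquad \alpha\sinh D\gtrsim e^{t-\sigma},\\
0\le t-D\le\ln(2+2X),\qquad x_c\lesssim1\ \text{ if }X-t\le1 .
\end{gathered}
\end{equation}
To prove them, note that $\tanh x_c\le\tau\le x_c$ and $\cosh D\le\cosh t\le(1+\tau)\cosh D$. This gives the third estimate. It also places the derivative in (\ref{mono}) between $\tau/(1+\tau)$ and $2\tau$. Integrating from $x_c=0$ yields
\[
\tfrac12\ln\cosh x_c\le X-t\le x_c^2 .
\]
This gives the fourth estimate, and shows that $\eta\min(\tau,1)\asymp e^{-\sigma}$. Next, $\alpha\asymp\eta\tau$ by (\ref{mono}). The first estimate follows because either $\eta\ge\frac12$ or $\tau\le1/a<\sqrt2$. The second follows from $(1+\tau)\sinh D\ge\cosh t-1$.

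\subsection{The volume functional}

We cut off $\gamma$ at $z=\epsilon$ and close it with the ball $\cA_\epsilon$ at constant $z$ and $v$. All our bounds on $\hC$ hold for both its upper and lower limits as $\epsilon\to0$.

A spacelike hypersurface meets each $(v,z)$ plane in a spacelike curve, which we call a fibre. Along a fibre $v$ is strictly monotonic, so the fibre over $\vec x\in\cA$ is a single arc from $\gamma$ to $\cA_\epsilon$. The competitors in (\ref{CV}) are therefore graphs $z(v,\vec x)$, which may have a kink at a thin shell. Their volume is
\begin{equation}\label{vol}
\Vol(\Gamma)=\int d\cV\,dv\,\frac{\sqrt N}{z^d},\qquad N=-h-2\partial_vz-|\nabla z|^2>0 .
\end{equation}
Dropping the gradient term gives
\begin{equation}\label{fib}
\Vol(\Gamma)\le\int d\cV\,\ell(\vec x),\qquad d\ell=\rho^{d-1}\sqrt{dv\,(2d\rho-F\,dv)} .
\end{equation}
For any positive function $\lambda$, the inequality of arithmetic and geometric means gives
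\begin{equation}\label{amgm}
d\ell\le\frac{\rho^{d-1}}{2}\Big(\lambda\,dv+\frac{2d\rho-F\,dv}{\lambda}\Big).
\end{equation}
When the right-hand side is exact, this is an elementary case of the Lorentzian flow bounds of Refs.~\cite{HH,PRSW}. Since $2d\rho\ge Fdv$, a fibre in a static region that is outside the horizon stays outside. There $\lambda=\sqrt F$ gives equality on constant-time slices, which are therefore maximal.

For lower bounds in $d=2$ we start from the dragged surface $\Gamma_0$. It is the graph $z=z_0(v)$, where $z_0(v)$ is the relation between $z$ and $v$ on $\gamma$. By (\ref{norm}) it is spacelike if $\rho>J$ away from the tip, where $\rho=J$. On the inner part $\dot\rho=F\dot v>0$. At a minimum of $\rho$ on the outer arc $F\dot v=-E<0$, so $1-J^2/\rho^2=-E^2/F>0$. Hence $\Gamma_0$ is spacelike.

Write its metric as $ds^2+\rho(s)^2dx^2$ and set $\cos\theta=J/\rho$. Equation (\ref{norm}) gives
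\begin{equation}\label{rhos}
\rho_s^2=F+\frac{E^2\rho^2}{\rho^2-J^2},\qquad
\rho_{ss}=\rho-\frac{E^2J^2\rho}{(\rho^2-J^2)^2},\qquad
\rho_s\,dx=d\theta\ \text{ along }\gamma .
\end{equation}
An $x$-independent extremal surface would have $\rho_s^2=F+{\rm const}/\rho^2$. So $\Gamma_0$ is not extremal when $E\ne0$, as found for $a=0$ in Ref.~\cite{Auzzi}.

At the shell $v_s=(z_c^{-2}-a^2)^{-1/2}$ is continuous, and $\rho_s=\frac12(1/v_s+Fv_s)$ drops by $\eta v_s/2$. Thus $\rho\,ds\ge d\rho_s$ everywhere. Integrate this along each fibre and then over $x$. At the cutoff $\rho_s=1/\epsilon+O(\epsilon)$, $y=O(\epsilon^2)$ and $\theta\to\pi/2$. Up to terms that vanish with $\epsilon$, we obtain
\begin{equation}\label{GB}
\Vol(\Gamma_0)\ge\frac{2X}{\epsilon}-\pi+\frac{\eta\,x_cz_c}{\sqrt{1-a^2z_c^2}} .
\end{equation}
In a static geometry the last term is absent and equality holds, so $V_{AdS}=2X/\epsilon-\pi$. This is the Gauss-Bonnet result of Ref.~\cite{Abt}.

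The inequality $\rho\,ds\ge d\rho_s$ also says that $e^s(\rho_s-\rho)$ is nonincreasing. It is nonpositive at the tip, so $\rho_s\le\rho$. On the outer arcs $k\ge0$ gives $\rho\le\coth w$. For $t\ge1$, the same integration restricted to $w\le\ln2$ then yields
\begin{equation}\label{collar}
\Vol\big(\Gamma_0\cap\{w\le\ln2\}\big)\ge V_{AdS}-\tfrac{10}{3}X .
\end{equation}

\subsection{Analytical results}

\subsubsection{General behaviour in $d=2$}

We now prove (\ref{main}). With $b=1$, $X\ge1$ and $0<t<X$, it is equivalent to
\begin{equation}\label{goal}
V-V_{AdS}=\frac12\int_{-X}^{X}\big(\min(y,t)-\sigma\big)_+\,dx+O(X),
\end{equation}
because the integral equals $(t-\sigma)_+(2X-t-\sigma)$.

\paragraph{Upper bound.}
In $v\ge0$ introduce the Kruskal coordinate $U=e^w(1-\rho)/(1+\rho)$. It decreases along every fibre, since $-dU=e^w(2d\rho-Fdv)/(1+\rho)^2$. We have
\begin{align}
d\ell&\le d\sqrt F &&\text{where }F>0,\text{ on either side of the shell},\label{c1}\\
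d\ell&\le d\rho+\tfrac12dv &&\text{where }v>0,\label{c2}\\
d\ell&\le-\tfrac12\,d\ln U-d\rho &&\text{where }v>0,\ \rho<1,\label{c3}\\
d\ell&\le-dU+d(e^{-w}) &&\text{where }v>0,\ \rho\le1.\label{c4}
\end{align}
The first three are (\ref{amgm}) with $\lambda=\sqrt F$, $\rho$ and $-F/\rho$. The last follows from $d\ell=\rho(1+\rho)\sqrt{-dU\,d(e^{-w})}$.

Let $(U_1,\rho_1)$ be the first point of a fibre with $v\ge0$. Any earlier part starts on $\gamma$ outside the initial horizon, so it contributes at most $\rho_1$ by (\ref{c1}). If $\rho_1>1$, the rest contributes at most $1/\epsilon-\sqrt{\rho_1^2-1}$. If $\rho_1\le1$, use (\ref{c3}) for $U\ge1$, (\ref{c4}) for $0\le U\le1$ and (\ref{c1}) for $U<0$. In both cases
\begin{equation}\label{ell}
\ell\le\frac1\epsilon+\frac12\ln_+U_1+4,\qquad U_1\le e^t,
\end{equation}
where $\ln_+U_1=0$ for $U_1\le1$. Together with (\ref{GB}), this proves (\ref{goal}) for $t\le1$. From now on $t>1$. By (\ref{ell}), any range of $x$ of bounded width contributes at most $KX$ beyond the cutoff term. There are three kinds of fibres.

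(i) \emph{Fibres with $|x|<x_c$.} They reach the shell at $\rho_1>a$, so $U_1\le\eta e^t$. If $X-t\ge1$ this gives $\ell\le1/\epsilon+\frac12(t-\sigma)_++4$. Replacing $t$ by $\min(y,t)$ changes the integral by at most $(t-D)^2$, which is $O(X)$ by (\ref{est}). If $X-t<1$, these fibres occupy a bounded width by (\ref{est}).

(ii) \emph{Fibres with $y\le D$, when $\alpha\le1$.} They start on an outer arc. The identity $2k=(1+z)(e^{-w}+U)$ shows that $U_1\le\alpha\sinh y$ whenever $U_1>0$. By (\ref{est}), $\ell\le1/\epsilon+\frac12(y-\sigma)_++K$.

(iii) \emph{Fibres with $y\le D$, when $\alpha>1$.} Now $\sigma=O(1)$, so it suffices to prove $\ell\le1/\epsilon+y/2+K$ for $y\le D-1$. Take $x>0$; the other side is identical. From any point of such a fibre, move along $\Gamma$ towards larger $v$ with $dx/dv=1+z$. The condition $N>0$ gives
\[
\frac{dz}{dv}\le\frac{z^2-1-(\partial_xz)^2}{2}+(1+z)\,\partial_xz\le z(1+z).
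\]
Hence $pe^{y}$ does not increase along this path. The path ends on $\gamma$ or on $\cA_\epsilon$, where $pe^y\ge\frac12$ by (\ref{p}) or because $p\to1$. Therefore $(1+z)e^{y-w}\ge\frac12$ on the whole fibre.

On the part with $w\ge y+2$ this means $\rho\le4e^{y-w}<1$. There (\ref{amgm}) with $\lambda=1$ gives $d\ell\le\rho\,dv+\rho\,d\rho$, whose integral is less than $2$. The remaining part contributes at most $1/\epsilon+(y+2)/2$ by (\ref{c2}).

Integrating the three cases over $x$ proves the upper bound in (\ref{goal}).

\paragraph{Lower bound.}
We keep $\Gamma_0$ for $w\le\ln2$ and for $v\le0$. Let $\Omega$ be the rest of its domain in the $(v,x)$ plane. Over $\Omega$ we move as much of the surface as possible onto $z=\sqrt2$, the limiting maximal slice of the black hole interior \cite{SS}. Define
\begin{gather}
\kappa(x)=\tfrac12\min\big\{\min(\alpha,1)\sinh y,\ \alpha\sinh D\big\},\nonumber\\
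z_-=\min\Big\{\sqrt2,\ \tfrac12e^w-1,\ \frac{\sinh w+\kappa}{\cosh w}\Big\},\qquad
z_+=\max\Big\{\sqrt2,\ (e^{-y}+3e^{-t})e^w-1\Big\},
\end{gather}
and take the trial surface
\begin{equation}\label{trial}
z=\min\{\max\{z_0,z_-\},\,z_+\}.
\end{equation}
It lies between $z_0$ and $\sqrt2$, so it is positive.

First, it has the correct boundary, because $z_-<z_0<z_+$ on $\partial\Omega$. On $w=\ln2$ we have $z_-\le0$, and $z_0\le1$ since $p\le1$. On the outer arcs and on $v=0$, the two inequalities follow from $k>\kappa$ and $p<e^{-y}+3e^{-t}$, by (\ref{k}), (\ref{p}) and $z_c<2$.

Second, every piece is spacelike. Substitution in (\ref{vol}) gives
\begin{equation}
N=\begin{cases}
1,& z=\sqrt2,\\
(f^2-f'^2)\,e^{2w},& z=f(x)e^w-1,\\
(1+\kappa^2-\kappa'^2)/\cosh^2w,& z=(\sinh w+\kappa)/\cosh w .
\end{cases}
\end{equation}
These are positive for $f=\frac12$, for $f=e^{-y}+3e^{-t}$ and for our $\kappa$. The creases of (\ref{trial}) lie away from $\partial\Omega$. Since $N$ is concave in the derivatives of $z$, mollifying the creases preserves $N>0$ and changes the volume arbitrarily little.

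Third, by (\ref{est}) we have $\kappa\gtrsim e^{\min(y,t)-\sigma}$ for $y\ge2$. For a large enough $K$, it follows that $z_-=z_+=\sqrt2$ throughout the region
\begin{equation}\label{plateau}
2\le w\le\min(y,t)-\sigma-K .
\end{equation}
This region lies in $\Omega$, because (\ref{p}) gives $w\ge y-\ln4$ on the outer arcs. The volume element on it is $\frac12\,dv\,dx$. Adding its volume to (\ref{collar}) and discarding the rest proves the lower bound in (\ref{goal}). This completes the proof of (\ref{main}).

\paragraph{The four stages.}
Restore $b$ and let $t_*=b^{-1}\ln[b^2/(b^2-a^2)]$. For a large subregion, Eq.~(\ref{main}) describes the following evolution.
\begin{enumerate}
\item For $t<t_*$ the density stays $O(b)$. For a weak dS quench $t_*\simeq\ln(1/M)$ is the scrambling time. This is the subregion counterpart of the delay known for the whole boundary \cite{SS,CMM}.
\item For $t_*<t<X-1/b$ it follows a parabola. Its maximum over all times is
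\begin{equation}\label{max}
\hC_{max}=\frac{b^2}{4X}(X-t_*)_+^2+O(b).
\end{equation}
\item It collapses in an exponentially short window. Put $b(X-t)=e^{-2bXu}$ with $0<u<1$. As $X\to\infty$ at fixed $a$, $b$ and $u$,
\begin{equation}\label{collapse}
\hC/\hC_{max}\to(1-u)^2 .
\end{equation}
\item It vanishes for $t\ge X$, as shown in Sec.~\ref{sat}.
\end{enumerate}

In the flat case (\ref{max}) gives a peak volume $r_h^2l^2/8+O(r_hl)$. The lower bound on the peak found in Ref.~\cite{Auzzi} is therefore sharp. However, the decay $(l/2-t)^{1/4}$ obtained there from $\Gamma_0$ does not describe the collapse of the maximal volume at large $l$, which follows (\ref{collapse}).

\subsubsection{Linear growth stage}

\paragraph{Growth rate in $d=2$.}
For $t_*\le t_1<t_2\le X-1/b$, Eq.~(\ref{main}) gives
\begin{equation}\label{rate}
\frac{\hC(t_2)-\hC(t_1)}{t_2-t_1}=\frac{b^2}{2}\Big(1-\frac{t_1+t_2}{2X}\Big)+O\Big(\frac{b}{t_2-t_1}\Big).
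\end{equation}
So linear growth does persist as $\tilde R\to1$, but its sustained rate is $(1+M)/2$ and not $0.4M$. In the flat case the rate is $r_h^2/2$, equal to that of the whole boundary \cite{CMM}. The vanishing rate of Ref.~\cite{Ling} is a property of the dragged surface only.

\paragraph{Weak quenches in any dimension.}
We next work to first order in $M$ at fixed $X$ and $t$. Perturbations of the HSC were previously computed by solving for the displacement of $\gamma$ \cite{GM}. For a ball this step can be avoided.

At $M=0$ the maximal slice is the region $z=\tanh w$, $\chi\le\chi_w$, $0<w<X$, where $\cosh\chi_w=\cosh X/\cosh w$. Both the slice and $\gamma$ are totally geodesic. Let $\delta g_{ij}$ be the change of the induced metric, pulled back to this region, and $\delta g$ its trace. The extrinsic curvature enters the Hamiltonian constraint only at order $M^2$, so
\begin{equation}
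\nabla^i\nabla^j\delta g_{ij}-\nabla^2\delta g+(d-1)\,\delta g=\frac{16\pi G_NT_{vv}}{\rho^2-1}.
\end{equation}
Integrate over the slice. The last term on the left gives $2(d-1)\,\delta V$. The derivative terms give $-\oint(2\,\delta\mathcal K+\mathcal K^{ab}\delta g_{ab})$, with $\mathcal K_{ab}$ the second fundamental form of the boundary, plus a corner term proportional to the change of angle.

The term on $\gamma$ vanishes, because $\mathcal K_{ab}=0$ there and $\gamma$ remains extremal. On $\cA_\epsilon$ the integrand is $O(\epsilon^d)$ and the area is $O(\epsilon^{1-d})$. At the corner the angle changes by $O(\epsilon^{d-1})$ and the area is $O(\epsilon^{2-d})$. Both terms vanish with $\epsilon$. Using $\rho=\coth w$ we find
\begin{equation}\label{linear}
\hC=\frac12\int_0^Xdw\,\frac{dm}{dv}(t-w)\,\sinh w\,\frac{\cV(\chi_w)}{\cV(X)}+O(M^2).
\end{equation}
For a thin shell and $0<t<X$, the first-order term is
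\begin{equation}\label{linthin}
\frac M2\sinh t\,\frac{\cV(\chi_t)}{\cV(X)}\ \xrightarrow{\ X\to\infty\ }\ \frac M2\,\frac{\sinh t}{\cosh^{d-2}t}.
\end{equation}
Its initial slope is $M/2$ for every $d$ and $\tilde R$, as with a flat boundary \cite{CMM,Ling}. For $d\ge3$ the limit is bounded in time. We now show that boundedness holds beyond perturbation theory.

\paragraph{No lasting growth in $d\ge3$.}
Let $m(v)$ be any smooth nondecreasing function with $0\le m\le M$. As in Refs.~\cite{FKP,Zhang}, take $\gamma$ to be rotationally symmetric with a smooth tip. We claim that
\begin{equation}\label{bounded}
\hC\le K(d,M)\qquad\text{for all }t\text{ and all }X\ge2 .
\end{equation}
In the proof all constants depend only on $d$ and $M$. In particular the shell may be arbitrarily thin.

\emph{Step 1: $\rho\ge1$ on $\gamma$.} Equations (\ref{eom1}) and (\ref{eom2}) give $j>0$, $E\ge0$ and $\dot v>0$ away from the tip. Multiplying the first equation by $2R^n\rho j$ and integrating gives
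\begin{equation}\label{avg}
\rho^{2n+2}j^2=\frac{1}{\sinh^{2n}\chi}\int_0^\chi\rho^{2n+2}\,d(\sinh^{2n}\chi).
\end{equation}
Suppose the minimum of $\rho$ is below $1$, so that $F<0$ there. If it is not at the tip, (\ref{avg}) gives $j\ge1$, while (\ref{norm}) gives $j^2=1+F\dot v^2<1$. It cannot be at the tip either. Near the tip $\dot v$ vanishes linearly and $E$ at least cubically, so $\dot\rho=F\dot v+E<0$. Hence $\rho\ge1$. Note also that wherever $\rho>b$ we have $\dot\rho\ge F\dot v>0$, and so $j<1$.

\emph{Step 2: the outer part of $\gamma$ is narrow.} For $\rho>b$ put $j=\sin\varphi$. Then (\ref{eom1}) and (\ref{norm}) become
\begin{equation}\label{uv}
\frac{d\chi}{dz}=-\frac{\tan\varphi}{G},\qquad
\frac{d\varphi}{dz}=\frac{(n+1)\tan\varphi}{z}-\frac{n\coth\chi}{G},\qquad
G^2=h+\frac{z^2E^2}{\cos^2\varphi}.
\end{equation}
Let $Q$ be the first point at which both $\chi\ge1$ and $\rho\ge2b$. Beyond $Q$ we have $G^2\ge\frac34$ and $\coth\chi/G\le2$. The second equation gives $(n+1)\int_0^{z_Q}\tan\varphi\,dz/z\le\pi/2+n$. The first then gives
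\[
X-\chi_Q\le\frac{\pi/2+n}{\sqrt3\,(n+1)}<1 .
\]
Thus $\chi_Q>1$, and so $\rho_Q=2b$. The second equation also gives $\varphi\le\frac\pi2(z/z_Q)^{n+1}+2z$. Hence $\varphi<1$ for $z\le z_1\equiv1/(4b)$.

\emph{Step 3: $w\le K(1+X-\chi)$ on $\gamma$.} Before $Q$ we have $1\le\rho\le2b$, so (\ref{avg}) bounds $j$ above and away from zero. Since $\partial_\rho F\ge2\rho$, Eq.~(\ref{eom2}) shows that $B=\rho^n\dot v$ obeys
\[
\dot B\le\rho^{n-1}(n+j^2)-\rho^{1-n}B^2 .
\]
As $B=0$ at the tip, $B$ is bounded, and so is $dv/d\chi=\rho\dot v/j$. Beyond $Q$, the inequality $dv\le d\rho/F_M$ gives $w\le K$. This proves the stated bound.

\emph{Step 4: comparison with the vacuum.} Beyond $Q$, Eq.~(\ref{eom2}) gives $\ddot v\le(n+1)/\rho-\rho\dot v^2$, so $\dot v$ is bounded on all of $\gamma$. By (\ref{eom1}), $E\le\frac M2z^n\sup\dot v$. Hence $G=\sqrt{1-z^2}+O(z^d)$ for $z\le z_1$.

The vacuum surface is the case $m\equiv0$ and obeys the same bounds. Let $\delta\chi$ and $\delta\varphi$ be the differences between the two surfaces at equal $z$. By (\ref{uv}),
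\[
\frac{d\,\delta\varphi}{dz}=\frac{\beta(z)}{z}\,\delta\varphi+O(|\delta\chi|+z^d),\qquad \beta\ge n+1 .
\]
Integrating this from $z_1$, and the equation for $\delta\chi$ from $0$, gives
\[
|\delta\varphi|\le Kz^{n+1}\Big(1+\int_z^{z_1}\frac{|\delta\chi(u)|}{u^{n+1}}\,du\Big),\qquad
|\delta\chi|\le K\int_0^z\big(|\delta\varphi(u)|+u^d\big)\,du .
\]
For half-integer $\nu$, a bound $\delta\chi=O(z^\nu)$ thus improves to $O(z^{\min(\nu+2,d)})$. We may start from $\nu=\frac12$, since $\delta\varphi$ is bounded. Finitely many iterations give $|\delta\chi|\le Kz^d$.

\emph{Step 5: the volume.} Replacing $F$ by $F_M$ can only increase $d\ell$. Let $P^2=\max_\rho(-\rho^{2d-2}F_M)$, and use (\ref{amgm}) with $\lambda=P\rho^{1-d}+(P^2\rho^{2-2d}+F_M)^{1/2}$. This gives $d\ell\le P\,dv+\rho^{d-1}d\rho/\lambda$. The coefficient of $d\rho$ differs from its vacuum value $\rho^{d-1}/\sqrt{\rho^2-1}$ by a function that is $O(\rho^{-2})$ at infinity and integrable on $[1,\infty)$. By Step 1, a fibre starting at $(w,\rho)$ on $\gamma$ therefore has
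\begin{equation}
\ell\le\int_\rho^{1/\epsilon}\frac{u^{d-1}\,du}{\sqrt{u^2-1}}+Pw+K .
\end{equation}
Integrate over $\cA$. For the vacuum surface the first term gives exactly $V_{AdS}$. For $\gamma$, by Step 4, it exceeds $V_{AdS}$ by at most
\[
K\cV(X)+K\cV'(X)\int_{4b}^\infty u^{d-2}\,u^{-d}\,du\le K\cV(X).
\]
By Step 3 the other terms contribute at most $K\cV(X)+K\int_0^X(X-\chi)\,d\cV$. Finally $n\cV\le\cV'$, so
\begin{equation}\label{hyp}
\int_0^X(X-\chi)\,d\cV=\int_0^X\cV\,d\chi\le\frac{\cV(X)}{d-2}.
\end{equation}
This proves (\ref{bounded}).

\subsubsection{Saturation time}\label{sat}

Return to $d=2$ with a thin shell, and let $X>0$ be arbitrary. For $t\ge X$ the geodesic and all fibres lie in the final static region. The constant-time slice is maximal and has volume $2X/\epsilon-\pi$, so $\hC=0$. For $0<t<X$, Eq.~(\ref{GB}) gives
\begin{equation}
\hC\ge\frac{b^2-a^2}{2X}\,\frac{x_cz_c}{\sqrt{1-a^2z_c^2}}>0 .
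\end{equation}
The complexity thus reaches its final value exactly at
\begin{equation}
t_{sat}=X=\tanh^{-1}\tilde R ,
\end{equation}
together with the entanglement entropy \cite{FKP}. In $d=2$ the fit of Ref.~\cite{Zhang} is exact for every mass and size. In higher dimensions the first-order term (\ref{linthin}) vanishes at the same time.

\section{Summary and Discussions}

We have determined the HSC of a large interval after a thin-shell quench in $d=2$ without assuming a form for the maximal slice. Equation (\ref{main}) covers the scrambling delay, the growth, the peak and the collapse, for both dS and flat boundaries. It answers at leading order the large-interval question of Ref.~\cite{Auzzi}.

Equation (\ref{goal}) has a simple reading. The volume is $b^2/2$ times the area of the part of the past domain of dependence of $\cA$ lying between the quench and the time $t-\sigma$. For a boundary state the HRT surface instead runs straight inwards, and the growth is linear until the drop \cite{HS}. The shape of the complexity curve therefore depends on the initial state at leading order.

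For $d\ge3$ the cosmological horizon changes the outcome. The static patch is conformal to $\mathbb R\times H^{d-1}$. By (\ref{hyp}), the mean distance of a point in a hyperbolic ball from its edge is at most $1/(d-2)$, however large the ball is. Each point contributes at most in proportion to this distance, plus a constant, so the density cannot grow indefinitely.

Several problems remain open. We have not computed the $O(b)$ term in (\ref{main}), which matters for small intervals. For $d\ge3$ at finite mass we have only the upper bound (\ref{bounded}), and neither the full curve nor the saturation time. It would also be interesting to know whether the subregion CA proposal collapses according to (\ref{collapse}).

\end{document}
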